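\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kclique}{\textsc{$k$-Clique}}
\newcommand{\ksum}{\textsc{$k$-Sum}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\bw}{\mathbf w}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\adr}{\mathrm{adr}}
\newcommand{\wt}{\mathrm{wt}}

\title{An $n^{\Omega(\sqrt k)}$ Lower Bound for Approximating $k$-Clique without ETH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, unless \ksum{} can be solved in time $f(k)\cdot n^{o(k)}$, no algorithm running in time $f(k)\cdot n^{o(\sqrt k)}$ can tell graphs with a $k$-clique from graphs with no clique of size $k/2$. Lin, Ren, Sun and Wang obtained the exponent $k^{\Omega(1/\log\log k)}$ from the exponential time hypothesis (ETH), which implies our hypothesis and has since been reported false. Under our hypothesis, earlier work gives the exponent $k^{1/4}$. Replacing $o(\sqrt k)$ by $O(\sqrt k)$ in our bound would prove the parameterized inapproximability hypothesis from the same assumption.

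We also show that no FPT algorithm can tell clique number $k$ from clique number below $r(k)$, for any computable $r(k)=\omega(\log k)$, unless exact \kclique{} can be solved in time $f(k)\cdot n^{O(\sqrt k)}$.

The main step is a deterministic reduction from \ksum{} to constant-gap \textsc{Clique} with parameter $O(k)$ and size $f(k)\cdot n^{O(\sqrt k)}$. We prove that the code behind it is optimal up to a constant factor.
\end{abstract}

\tableofcontents

\section{Introduction}

The \kclique{} problem asks whether an $n$-vertex graph has $k$ pairwise adjacent vertices. In its approximate version, $(k,r)$-gap \textsc{Clique}, the graph is promised either to have a clique of size $k$ or to have no clique of size $r$. We speak of constant-gap \kclique{} when $r=k/\gamma$ for a constant $\gamma>1$. Exhaustive search solves the gap problem in time $n^{O(r)}$, which leads to the question studied here:
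\begin{center}
\textit{How large must the exponent of $n$ be for constant-gap \kclique{},\\ if we only assume that some exact problem is hard?}
\end{center}

Under Gap-ETH, which has a gap built in, the exponent is linear~\cite{CCK17}. Under $\mathsf{FPT}\ne\mathsf{W[1]}$ it is unbounded~\cite{Lin21}, and this extends to the ratios $k^{o(1)}$~\cite{KK22,CFLL25} and $k^{1-\varepsilon}$~\cite{CLZ26}. Under ETH, Lin, Ren, Sun and Wang~\cite{LRSW23} proved that the exponent is at least $k^{\Omega(1/\log\log k)}$. They also ruled out FPT algorithms for some $r=(\log k)^{O(\log\log\log k)}$. The exponent under ETH was later raised to $k^{1-o(1)}$~\cite{GLRSW25} and to $k/\mathrm{polylog}(k)$~\cite{BKM25}.

Subexponential algorithms for 3SAT have now been announced~\cite{Ope26,Cla26}, so these lower bounds need new assumptions. The proofs in~\cite{GLRSW25,BKM25} start from sparse constraint systems over a constant alphabet, and their assumption falls with ETH. The proof in~\cite{LRSW23} needs only the \emph{Clique Hypothesis}, which says that exact \kclique{} has no $f(k)\cdot n^{o(k)}$-time algorithm. A recent note~\cite{Lae26} uses coded caching to rule out every FPT approximation under this hypothesis. Its parameters give the exponent $k^{1/4}$ for constant gap, although this is not stated there.

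We work with the analogous hypothesis for \ksum{}: there is no $f(k)\cdot n^{o(k)}$-time algorithm for choosing one number from each of $k$ lists so as to hit a target sum. We call it the \emph{weak \ksum{} hypothesis}. It follows from ETH~\cite{PW10}, and it implies the Clique Hypothesis~\cite{ALW14}. To our knowledge it has not been refuted. The subquadratic algorithm for 3SUM~\cite{AV26} does not contradict it, and its failure would give a subexponential algorithm for \textsc{Subset Sum}.

\begin{theorem}[Theorem~\ref{thm:time}]\label{thm:A}
Assume the weak \ksum{} hypothesis. Then for every constant $\gamma>1$ and every computable function $f$, $(k,k/\gamma)$-gap \textsc{Clique} has no algorithm with running time $f(k)\cdot n^{o(\sqrt k)}$.
\end{theorem}

For larger gaps we obtain the exponent $\sqrt{r/\log(k/r)}$. The same reduction gives FPT inapproximability from an assumption much weaker than the Clique Hypothesis.

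\begin{theorem}[Theorem~\ref{thm:ratio}]\label{thm:B}
Assume that \kclique{} has no $f(k)\cdot n^{O(\sqrt k)}$-time algorithm for any computable $f$. Then for every computable $r(k)=\omega(\log k)$ with $r(k)\le k$, $(k,r(k))$-gap \textsc{Clique} has no FPT algorithm.
\end{theorem}

These results relate to earlier work as follows.
\begin{itemize}
\item Theorems~\ref{thm:A} and~\ref{thm:B} strengthen the conclusions of the two main theorems of~\cite{LRSW23}, and both of their hypotheses follow from ETH.
\item Under the weak \ksum{} hypothesis, Theorem~\ref{thm:A} raises the exponent from the $k^{1/4}$ given by~\cite{ALW14,Lae26} to $k^{1/2}$.
\item Theorem~1.3 of~\cite{LRSW23} shows that the parameterized inapproximability hypothesis (PIH) holds if constant-gap \kclique{} has no $f(k)\cdot n^{O(\sqrt k)}$-time algorithm. Hence, under the weak \ksum{} hypothesis, either PIH holds or the exponent $\sqrt k$ is tight.
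\item Theorem~\ref{thm:B} lies between~\cite{CLZ26} and~\cite{Lae26}. The former reaches $r=k^\varepsilon$ when the exponent of exact \kclique{} is unbounded. The latter reaches every unbounded $r$ when that exponent is linear.
\end{itemize}

\noindent\textbf{The reduction framework.}
Like~\cite{LRSW23}, we isolate the code that the reduction needs and build a graph in the style of~\cite{FGLSS96}. Two ingredients are borrowed. Decoding uses the coded caching identity of Maddah-Ali and Niesen~\cite{MN14}, which was brought to this problem in~\cite{Lae26}. Testing uses the squaring trick of Abboud, Lewi and Williams~\cite{ALW14}.

The new ingredient handles the $k$ long numbers in a \ksum{} solution. Together they have more bits than all vertices of a clique can store. We let each vertex look up some of them at no cost in storage, and we treat the rest as erasures.

\medskip\noindent\textbf{Future work.}
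The statement one would most like is the bound $n^{\Omega(k)}$ under the Clique Hypothesis. We do not prove it, and under that hypothesis alone we do not improve the exponent $k^{1/4}$. The next theorem shows that no better code of the present kind would suffice. It concerns codes only and does not exclude other reductions.

\begin{theorem}[Informal; see Theorem~\ref{thm:limits}]\label{thm:C}
Suppose $k$ symbols are encoded at $K\ge 2r$ sites with $c$ symbols per site, and among any $r$ sites each symbol is determined by some two sites.
\begin{enumerate}
\item[(a)] The saving $k/c$ is $O(\sqrt r)$.
\item[(b)] If every sum of two symbols is determined in the same way, then $k/c=O(r^{1/3})$.
\item[(c)] If $k\ge 20c^2$, then $K\le r^{O(c)}$ and $r\ge(\log K)^{2-o(1)}$.
\end{enumerate}
\end{theorem}

Our code matches (a). Part (b) applies to the codes of~\cite{LRSW23}, which decode a sum for every edge of the clique. Part (c) explains the threshold $\sqrt k$ in Theorem~\ref{thm:B}. It remains open whether the exponent $1/3$ in (b) can be attained.

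\section{Proof Overview}

This section is informal. We measure lengths in \emph{words} of $\log n$ bits.

\subsection{Key Idea}

A solution of \ksum{} consists of $k$ \emph{addresses}, which are positions in the lists and take one word each. Each address points to a \emph{weight}, which takes $k$ words. We want a graph with $K=O(k)$ parts, called \emph{sites}, whose vertices have $O(\sqrt k)$ words each. A clique that meets half of the sites should certify a solution.

There are two natural attempts. We could encode all the weights and check their sum. But they take $k^2$ words, and all sites together hold only $O(k^{3/2})$. We could instead check the sum through the pairwise inner products of the weights, as in~\cite{ALW14}. But then every pair of addresses must be decoded together, which Theorem~\ref{thm:C}(b) rules out for these parameters.

Our way out is that a vertex holding an address knows the corresponding weight without storing it. We give each site the addresses in $\sqrt k$ random lists. Any constant fraction of the sites then misses only $O(\sqrt k)$ lists. The missing weights amount to $O(k^{3/2})$ words, so $O(\sqrt k)$ words of parity checks per site are enough to restore them.

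\subsection{Decoding and Testing}

A restored weight is worthless unless it really occurs in its list. We therefore color the pairs of sites with $k$ colors, and we use coded caching to let every pair of color $i$ decode the $i$-th address. This costs $O(\sqrt k)$ words per site. Such a pair knows the true $i$-th weight. The restored weight, however, is spread over $\Omega(k)$ sites, so no edge can compare the two directly.

We compare them through inner products. All data are cut into integer vectors with tiny entries, and we guess their Gram matrix. Each edge checks the inner products of all the vectors that it knows. This enforces every linear relation among vectors that have been compared in pairs, because the squared norm of a linear combination depends only on pairwise inner products.

In a large clique, most sites lie in a pair of color $i$. The true $i$-th weight is thus compared with the data of most sites. Those sites suffice to restore it, so the true weight and the restored weight are equal.

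\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$, and $\log$ has base $2$. Spans are taken over $\bbQ$. Algorithms are deterministic, and an algorithm is FPT if it runs in time $f(k)\cdot n^{O(1)}$ for a computable $f$.

\begin{definition}[Gap \textsc{Clique}]
For $r\le k$, the $(k,r)$-gap \textsc{Clique} problem is to distinguish graphs with a clique of size $k$ from graphs in which every clique has fewer than $r$ vertices.
\end{definition}

\begin{definition}[\ksum{}]
An instance consists of $k$ lists, each with at most $n$ integers from $\{0,\dots,n^k-1\}$, and a target $\tau\le kn^k$. The goal is to decide whether one can choose an integer from each list so that the sum is $\tau$.
\end{definition}

\begin{hypothesis}[Weak \ksum{} hypothesis]\label{hyp:sum}
For no computable $f$ can \ksum{} be solved in time $f(k)\cdot n^{o(k)}$.
\end{hypothesis}

Allowing integers up to $n^{O(k)}$ gives the same hypothesis, since $n$ may be replaced by a fixed power of $n$. If the hypothesis fails, then \textsc{Subset Sum} on $m$ integers of $O(m)$ bits can be solved in time $O(2^{\varepsilon m})$ for every $\varepsilon>0$. To see this, split the integers into $k$ groups and list the subset sums of each group.

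\section{Exact-Weight CSP}

The following intermediate problem covers both \ksum{} and \kclique{}.

\begin{definition}[Exact-weight CSP]
An instance with $k$ variables, $M\ge k$ constraints, arity $h$ and alphabet size $n\ge2$ consists of:
\begin{itemize}
\item variables $x_1,\dots,x_k$ over $\Sigma=\{0,\dots,n-1\}$;
\item for each $j\in[M]$, a nonempty \emph{scope} $I_j\subseteq[k]$ of size at most $h$ and a relation $R_j\subseteq\Sigma^{I_j}$, where $I_i=\{i\}$ for $i\in[k]$;
\item weight functions $w_1,\dots,w_k:\Sigma\to\{0,\dots,n^k-1\}$ and a target $\tau\le kn^k$.
\end{itemize}
A solution is an $x\in\Sigma^k$ with $x|_{I_j}\in R_j$ for all $j$ and $\sum_i w_i(x_i)=\tau$.
\end{definition}

\kclique{} is the case $h=2$, $M=k+\binom k2$, with zero weights and target. The unary constraints are trivial, and each binary constraint requires adjacency. For \ksum{} we allow the lists to be merged first.

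\begin{lemma}\label{lem:group}
Let $1\le\kappa\le k$ and $n\ge2$. A \ksum{} instance can be turned into an equivalent exact-weight CSP instance with $\kappa$ variables, $\kappa$ constraints, arity $1$ and alphabet size $n'=n^{2\lceil k/\kappa\rceil}$, in time polynomial in $k$ and $n'$.
\end{lemma}

\begin{proof}
Split the lists into $\kappa$ nonempty groups of size at most $\lceil k/\kappa\rceil$. The values of the $i$-th variable name the ways to choose one integer from each list of the $i$-th group. The weight of a value is the sum of the chosen integers. Unused values get weight $0$ and are forbidden by $R_i$. The weights and the target are in range because $kn^k\le n^{2k}\le(n')^\kappa$.
\end{proof}

\section{Lookup Codes}

\subsection{The Definition of Lookup Codes}

We will cut each address $x_i$ into $P$ \emph{packets} and each weight $w_i(x_i)$ into $kP$ packets, all of the same length. Let $D=(k+k^2)P$ be the total number of packets. We name the unit vectors of $\bbQ^D$ accordingly:
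\[
\bx_{i,p}\quad(i\in[k],\ p\in[P]),\qquad\qquad \bw_{i,q}\quad(i\in[k],\ q\in[kP]).
\]
A \emph{form} is a vector in $\bbZ^D$. It stands for a linear combination of packets.

\begin{definition}[Lookup code]\label{def:code}
Fix scopes $I_1,\dots,I_M\subseteq[k]$. A \emph{$(K,L,c)$-lookup code} consists of an integer $P\ge1$, a coloring $\chi:\binom{[K]}2\to[M]$, and, for each site $a\in[K]$, a set $U_a\subseteq[k]$ and a set $F_a$ of forms. They must satisfy the following.
\begin{itemize}
\item (Size) $|U_a|+|F_a|/P\le c$ for every site $a$.
\item (Decodability) If $a\ne b$ and $i\in I_{\chi(a,b)}$, then every $\bx_{i,p}$ lies in the span of $F_a\cup F_b$.
\item (Richness) Every set of $L$ sites contains a pair of each color.
\item (Spanning) For every set $T$ of $L$ sites, every $\bw_{i,q}$ lies in the span of
\[
\bigcup_{a\in T}\Big(F_a\cup\{\bw_{i',q'}: i'\in U_a,\ q'\in[kP]\}\Big).
\]
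\end{itemize}
\end{definition}

A variable in $U_a$ costs as much as $P$ forms in the size condition, but it contributes $kP$ forms to the spanning condition. This is where the saving comes from.

\subsection{The Inner Product Test}

The definition has no testability condition, because one test works for all forms. It is the squaring trick of~\cite{ALW14}, applied to all linear relations at once.

Fix a packet length $d$. A \emph{claim} is a pair $(u,y)$ of a form $u$ and a vector $y\in\bbZ^d$. A linear map $Z:\bbQ^D\to\bbQ^d$ \emph{satisfies} the claim if $Z(u)=y$. Given a symmetric matrix $\Gamma\in\bbZ^{D\times D}$, a set of claims is \emph{$\Gamma$-consistent} if
\[
\langle y,y'\rangle=u^{\mathsf T}\Gamma u'
\]
for all claims $(u,y)$ and $(u',y')$ in the set, equal or not. This condition involves only two claims at a time.

\begin{lemma}\label{lem:gram}
Let $\mathcal C$ and $\mathcal C'$ be finite sets of claims.
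\begin{enumerate}
\item[(i)] If $\mathcal C$ is $\Gamma$-consistent, then some linear map satisfies all claims of $\mathcal C$.
\item[(ii)] Suppose $\mathcal C\cup\mathcal C'$ is $\Gamma$-consistent and $Z$ satisfies all claims of $\mathcal C$. Then $Z$ satisfies every claim of $\mathcal C'$ whose form lies in the span of the forms of $\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(u_\ell,y_\ell)$ be the claims of $\mathcal C$. If $\sum_\ell\lambda_\ell u_\ell=0$ with rational $\lambda_\ell$, then
\[
\Big\|\sum_\ell\lambda_\ell y_\ell\Big\|^2=\Big(\sum_\ell\lambda_\ell u_\ell\Big)^{\mathsf T}\Gamma\Big(\sum_\ell\lambda_\ell u_\ell\Big)=0.
\]
So $u_\ell\mapsto y_\ell$ defines a linear map on the span of the $u_\ell$. Extending it to $\bbQ^D$ proves (i).

For (ii), part (i) gives a map $Z'$ that satisfies $\mathcal C\cup\mathcal C'$. The maps $Z$ and $Z'$ agree on the forms of $\mathcal C$, and hence on their span.
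\end{proof}

\section{Reduction from Exact-Weight CSP to Gap Clique via Lookup Codes}

\begin{theorem}\label{thm:reduction}
There is an algorithm that takes an exact-weight CSP instance $\Pi$ of arity $h$ and alphabet size $n$, together with a $(K,L,c)$-lookup code for its scopes, and outputs a graph $G$ such that:
\begin{itemize}
\item if $\Pi$ has a solution, then $G$ has a clique of size $K$;
\item if $\Pi$ has no solution, then $G$ has no clique of size $2L$.
\end{itemize}
The graph has at most $A\cdot n^{c+2}$ vertices and is built in time $A\cdot n^{O(c+h)}$, where $A$ is computable from the code and the scopes.
\end{theorem}

\begin{proof}
Set $d=D^2$ and $Q=\lceil n^{1/(Pd)}\rceil\ge2$. Then
\begin{equation}\label{eq:Q}
n\le Q^{Pd}\le 2^{Pd}\,n.
\end{equation}
Write each $x\in\Sigma$ with $Pd$ digits in base $Q$, and cut the digits into packets $\adr_1(x),\dots,\adr_P(x)\in\{0,\dots,Q-1\}^d$. These packets determine $x$. In the same way, write $w_i(x)$ with $kPd$ digits and cut them into packets $\wt_{i,q}(x)$ for $q\in[kP]$. The statement ``variable $i$ has value $x$'' is expressed by the claims
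\[
\Cl(i,x)=\{(\bx_{i,p},\adr_p(x)):p\in[P]\}\ \cup\ \{(\bw_{i,q},\wt_{i,q}(x)):q\in[kP]\}.
\]

A \emph{header} is a pair $(\Gamma,\sigma)$, where:
\begin{itemize}
\item $\Gamma$ is a symmetric $D\times D$ matrix with entries in $\{0,\dots,dQ^2\}$;
\item $\sigma=(\sigma_0,\dots,\sigma_{kPd-1})$ has entries in $\{0,\dots,k(Q-1)\}$ and satisfies $\sum_\ell\sigma_\ell Q^\ell=\tau$.
\end{itemize}
The vector $\sigma$ is a guess for the digitwise sum of the weights, before carrying. We cut it into packets $\sigma^{(1)},\dots,\sigma^{(kP)}$ in the same way as the weights.

\medskip\noindent\textbf{Vertices of $G$.}
Let $\Lambda\ge1$ be an integer that bounds the $\ell_1$-norm of every form in $\bigcup_aF_a$. A vertex $v$ consists of a site $a$, a header $(\Gamma,\sigma)$, and two maps
\[
\xi:U_a\to\Sigma,\qquad y:F_a\to\{-\Lambda Q,\dots,\Lambda Q\}^d.
\]
Its set of claims is
\[
\Cl(v)=\{(u,y(u)):u\in F_a\}\ \cup\ \bigcup_{i\in U_a}\Cl(i,\xi(i))\ \cup\ \Big\{\Big(\sum_{i=1}^k\bw_{i,q},\ \sigma^{(q)}\Big):q\in[kP]\Big\}.
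\]

\noindent\textbf{Edges of $G$.}
Let $v$ and $v'$ be vertices at distinct sites $a$ and $b$ with the same header $(\Gamma,\sigma)$, and let $j=\chi(a,b)$. We join them if there is an $\alpha\in R_j$ such that
\begin{equation}\label{eq:edge}
\Cl(v)\ \cup\ \Cl(v')\ \cup\ \bigcup_{i\in I_j}\Cl(i,\alpha(i))\quad\text{is $\Gamma$-consistent.}
\end{equation}
We call $\alpha$ a \emph{witness} of the edge. There are no other edges.

\medskip\noindent\textbf{Size and running time.}
There are at most $(dQ^2+1)^{D^2}\le(2d)^dQ^{2d}$ matrices $\Gamma$. By~\eqref{eq:Q}, this is at most $(2d)^d4^{Pd}n^2$.

Once $\sigma_0,\dots,\sigma_{\ell-1}$ are fixed, the equation for $\tau$ leaves at most one residue for $\sigma_\ell$ modulo $Q$, and so at most $k$ values. Hence there are at most $k^{kPd}$ vectors $\sigma$, and they can be listed digit by digit.

For a fixed site and header, \eqref{eq:Q} bounds the number of pairs $(\xi,y)$ by
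\[
n^{|U_a|}(3\Lambda Q)^{d|F_a|}\le(6\Lambda)^{d|F_a|}\,n^{|U_a|+|F_a|/P}\le(6\Lambda)^{d|F_a|}\,n^c.
\]
This gives the bound on the number of vertices. To decide adjacency we try at most $n^h$ witnesses. Each trial takes a number of arithmetic operations independent of $n$.

\medskip\noindent\textbf{Completeness.}
Let $x$ be a solution. Define a linear map by $Z(\bx_{i,p})=\adr_p(x_i)$ and $Z(\bw_{i,q})=\wt_{i,q}(x_i)$. Let $\Gamma$ be the Gram matrix of these $D$ packets, so that $\langle Z(u),Z(u')\rangle=u^{\mathsf T}\Gamma u'$ for all forms $u,u'$. Let $\sigma^{(q)}=\sum_i\wt_{i,q}(x_i)$. Since the weights add up to $\tau$, the pair $(\Gamma,\sigma)$ is a header.

At each site $a$, take the vertex with this header, with $\xi=x|_{U_a}$ and with $y=Z|_{F_a}$. For a pair of color $j$, take the witness $x|_{I_j}$. Every claim in~\eqref{eq:edge} is then of the form $(u,Z(u))$, so~\eqref{eq:edge} holds. The $K$ vertices form a clique.

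\medskip\noindent\textbf{Soundness.}
Suppose $G$ has a clique of size $2L$. Its vertices lie at distinct sites and share a header $(\Gamma,\sigma)$. Write them as $v_a$ for $a\in S$, where $|S|=2L$, and put $\mathcal C(T)=\bigcup_{a\in T}\Cl(v_a)$ for $T\subseteq S$.

Any two claims of $\mathcal C(S)$ occur together on an edge of the clique, so $\mathcal C(S)$ is $\Gamma$-consistent. By Lemma~\ref{lem:gram}(i), some linear map $Z$ satisfies $\mathcal C(S)$. We extract a solution from $Z$ in three steps.

\smallskip\noindent\emph{Step 1: the constraints.}
Let $\{a,b\}\subseteq S$ have color $j$, let $\alpha$ be any witness of its edge, and let $i\in I_j$. By decodability, each $\bx_{i,p}$ lies in the span of the forms of $\mathcal C(\{a,b\})$. Applying Lemma~\ref{lem:gram}(ii) to~\eqref{eq:edge} gives
\[
\adr_p(\alpha(i))=Z(\bx_{i,p})\qquad\text{for all }p\in[P].
\]
Thus $\alpha(i)$ depends only on $i$ and $Z$, and we call it $x_i$. By richness, every color occurs in $S$. So $x_i$ is defined for every $i\in[k]$, and $x|_{I_j}\in R_j$ for every $j\in[M]$.

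\smallskip\noindent\emph{Step 2: the weights.}
Fix $i\in[k]$, and recall that $I_i=\{i\}$. Let $S_i$ be the set of sites that belong to a pair of color $i$ inside $S$. The set $S\setminus S_i$ contains no pair of color $i$, so by richness it has fewer than $L$ sites. Hence $|S_i|>L$.

For each $a\in S_i$, the set $\Cl(v_a)\cup\Cl(i,x_i)$ is $\Gamma$-consistent, by~\eqref{eq:edge} and Step~1. The set $\mathcal C(S_i)$ is $\Gamma$-consistent as well. Since consistency involves only two claims at a time, $\mathcal C(S_i)\cup\Cl(i,x_i)$ is $\Gamma$-consistent.

By the spanning property, each $\bw_{i,q}$ lies in the span of the forms of $\mathcal C(S_i)$. Lemma~\ref{lem:gram}(ii) now gives
\[
Z(\bw_{i,q})=\wt_{i,q}(x_i)\qquad\text{for all }q\in[kP].
\]

\noindent\emph{Step 3: the sum.}
The map $Z$ satisfies the claims $(\sum_i\bw_{i,q},\sigma^{(q)})$. By Step~2, $\sum_i\wt_{i,q}(x_i)=\sigma^{(q)}$ for every $q$. Therefore $\sum_iw_i(x_i)=\sum_\ell\sigma_\ell Q^\ell=\tau$, and $x$ is a solution of $\Pi$.
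\end{proof}

\section{Construction of Lookup Codes}

\begin{theorem}\label{thm:code}
Let $I_1,\dots,I_M\subseteq[k]$ be nonempty scopes of size at most $h$, where $M\ge k$. Suppose that
\[
K\ge L\ge 6M\ln(eK/L).
\]
Then these scopes have a $\big(K,L,(h+3)\lceil\sqrt k\rceil\big)$-lookup code, and it can be computed from the scopes, $K$ and $L$.
\end{theorem}

Throughout this section the parameters are as in the theorem, and $t=\lceil\sqrt k\rceil$.

\subsection{Construction}

\begin{lemma}\label{lem:random}
There are a coloring $\chi:\binom{[K]}2\to[M]$ and sets $U_1,\dots,U_K\subseteq[k]$ of size at most $t$ such that, for every set $T$ of $L$ sites:
\begin{enumerate}
\item[(i)] $T$ contains a pair of each color;
\item[(ii)] at most $L/t$ elements of $[k]$ lie outside $\bigcup_{a\in T}U_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\ln(eK/L)\ge1$. There are at most $e^{\lambda L}$ sets $T$.

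Color the pairs independently and uniformly. Since $L-1\ge5M\lambda$ and $M\le L$, the probability that (i) fails is at most
\[
Me^{\lambda L}(1-1/M)^{L(L-1)/2}\le Me^{\lambda L-2.5\lambda L}<1.
\]

Let each $U_a$ consist of $t$ independent uniform samples from $[k]$. For a fixed $T$ and a fixed set $B\subseteq[k]$ with $|B|>L/t$, all $tL$ samples avoid $B$ with probability $(1-|B|/k)^{tL}\le e^{-L^2/k}$. Since $L\ge6k\lambda$, the probability that (ii) fails is at most $2^ke^{\lambda L-6\lambda L}<1$.
\end{proof}

We find $\chi$ and the sets $U_a$ by exhaustive search. Set $P=t^K$ and identify $[P]$ with $\bbZ_t^K$, whose unit vectors we denote by $e_1,\dots,e_K$. List each scope as $I_j=\{\iota(j,1),\dots,\iota(j,h)\}$, with repetitions if necessary.

Let $H$ be the $KtP\times k^2P$ Cauchy matrix whose $(\mu,\nu)$ entry is $1/(\mu+\nu)$, scaled to have integer entries. Every square submatrix of a Cauchy matrix is nonsingular. We index the columns of $H$ by the vectors $\bw_{i,q}$, so that each row is a form, and we give each site its own $tP$ rows.

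The set $F_b$ of a site $b$ contains three kinds of forms.
\begin{enumerate}
\item \emph{Cached packets:} the forms $\bx_{i,p}$ with $i\in[k]$ and $p_b=0$.
\item \emph{Mixed packets:} for each $\ell\in[h]$, $p\in\bbZ_t^K$ and $s\in\bbZ_t\setminus\{0\}$, the form
\begin{equation}\label{eq:mix}
\sum_{a\ne b:\ p_a=0}\bx_{\iota(\chi(a,b),\ell),\ p+se_a}.
\end{equation}
\item \emph{Parity checks:} the $tP$ rows of $H$ given to $b$.
\end{enumerate}
The first two kinds are a variant of coded caching~\cite{MN14,Lae26}. In~\cite{Lae26} the packets are whole variables, so the number of variables is exponential in $K$. Here they are pieces of a variable, which lets $K$ be linear in $k$.

There are $kP/t\le tP$ cached packets, at most $htP$ mixed packets and $tP$ parity checks. Hence $|U_b|+|F_b|/P\le(h+3)t$, which is the size condition. Richness is Lemma~\ref{lem:random}(i).

\subsection{Proof of Decodability}

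Let $a\ne b$, let $i=\iota(\chi(a,b),\ell)$, and let $p'\in\bbZ_t^K$. If $p'_a=0$, then $\bx_{i,p'}$ is cached at $a$.

Otherwise put $s=p'_a$ and $p=p'-se_a$, so that $p_a=0$. Consider the form~\eqref{eq:mix} of site $b$ for $(\ell,p,s)$. Its term for $a$ is $\bx_{i,p'}$. Every other term belongs to some $a'\ne a$ and has packet index $p+se_{a'}$. The $a$-th entry of this index is $0$, so the term is cached at $a$. Subtracting these terms shows that $\bx_{i,p'}$ lies in the span of $F_a\cup F_b$.

\subsection{Proof of the Spanning Property}

Let $T$ be a set of $L$ sites and let $B=[k]\setminus\bigcup_{a\in T}U_a$. The vectors $\bw_{i,q}$ with $i\notin B$ are among the spanning vectors. So it suffices to show that the parity checks of $T$, restricted to the columns $\bw_{i,q}$ with $i\in B$, have full column rank.

This submatrix of $H$ has $LtP$ rows. By Lemma~\ref{lem:random}(ii), its number of columns is
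\[
|B|\cdot kP\le(L/t)\cdot t^2P=LtP.
\]
All its square submatrices are nonsingular, so it has full column rank. This proves Theorem~\ref{thm:code}.\qed

\section{Applications}

\subsection{Lower Bounds for Gap Clique}

We first combine the code with the reduction.

\begin{theorem}\label{thm:main}
There is an algorithm that takes an exact-weight CSP instance $\Pi$ with $k$ variables, $M$ constraints, arity $h$ and alphabet size $n$, together with integers
\[
K\ge r\ge 18M\ln(9K/r),
\]
and outputs a graph $G$. If $\Pi$ has a solution, then $G$ has a clique of size $K$. Otherwise $G$ has no clique of size $r$. The running time, and hence the size of $G$, is at most $A(k,M,h,K)\cdot n^{O(h\sqrt k)}$, where $A$ is computable and the constant in the exponent is absolute.
\end{theorem}

\begin{proof}
Let $L=\lfloor r/2\rfloor$. Then $L\ge r/3$, and so $L\ge6M\ln(9K/r)\ge6M\ln(eK/L)$. Apply Theorem~\ref{thm:reduction} with the code of Theorem~\ref{thm:code}, and note that $2L\le r$. For given $k,M,h,K$ there are finitely many choices of scopes and of $r$, and we let $A$ be the largest of the resulting factors.
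\end{proof}

\begin{theorem}\label{thm:time}
Assume Hypothesis~\ref{hyp:sum}. Let $r=r(k)$ be a computable positive integer function with $r=\omega(\log k)$ and $r\le k/2$ for all large $k$. Then for every computable $f$, $(k,r)$-gap \textsc{Clique} on $N$-vertex graphs has no algorithm with running time
\[
f(k)\cdot N^{o\left(\sqrt{r/\log(k/r)}\right)}.
\]
\end{theorem}

\begin{proof}
Suppose there is such an algorithm. For large $k$, put
\[
\kappa=\left\lfloor\frac{r}{18\lceil\log(9k/r)\rceil}\right\rfloor.
\]
Then $\kappa=\Theta(r/\log(k/r))$, $\kappa\le k$, and $\kappa\to\infty$. The finitely many small values of $k$ are handled by exhaustive search.

Given a \ksum{} instance, Lemma~\ref{lem:group} produces an equivalent exact-weight CSP instance with $\kappa$ variables, $\kappa$ constraints, arity $1$ and alphabet size at most $n^{4k/\kappa}$. Since $r\ge18\kappa\ln(9k/r)$, we can apply Theorem~\ref{thm:main} with $K=k$. We obtain an equivalent instance of $(k,r)$-gap \textsc{Clique}. Its size $N$ and its construction time are at most
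\[
A'(k)\cdot\big(n^{4k/\kappa}\big)^{O(\sqrt\kappa)}=A'(k)\cdot n^{O(k/\sqrt\kappa)}
\]
for a computable $A'$. The exponent here is $o(k)$, because $\kappa\to\infty$.

The assumed algorithm decides this instance in time $f(k)\cdot N^{o(\sqrt\kappa)}\le f'(k)\cdot n^{o(k)}$ for a computable $f'$. This contradicts Hypothesis~\ref{hyp:sum}.
\end{proof}

Theorem~\ref{thm:A} follows by taking $r=\max\{1,\lfloor k/\lceil\gamma\rceil\rfloor\}$.

\begin{theorem}\label{thm:ratio}
Let $r(K)\le K$ be a computable positive integer function with $r(K)=\omega(\log K)$. If $(K,r(K))$-gap \textsc{Clique} has an FPT algorithm, then \kclique{} can be solved in time $f(k)\cdot n^{O(\sqrt k)}$ for a computable $f$.
\end{theorem}

\begin{proof}
View the \kclique{} instance as an exact-weight CSP with $h=2$ and $M=k+\binom k2$. Search for the least $K$ with $r(K)\ge18M\lceil\log(9K)\rceil$. It exists because $r(K)=\omega(\log K)$, and it is a computable function of $k$.

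Theorem~\ref{thm:main} gives an equivalent instance of $(K,r(K))$-gap \textsc{Clique} in time $A'(k)\cdot n^{O(\sqrt k)}$ for a computable $A'$. The FPT algorithm multiplies the exponent by a constant.
\end{proof}

\begin{remark}
The same proof gives running time $f(k)\cdot n^{O(h\sqrt k)}$ for every CSP with $k$ variables and fixed arity $h$. So Theorem~\ref{thm:B} already holds if, for some fixed $h$, finding a $k$-clique in an $h$-uniform hypergraph has no $f(k)\cdot n^{O(\sqrt k)}$-time algorithm.
\end{remark}

\subsection{Limits of Two-Site Decoding}

Our reduction shares a pattern with those of~\cite{LRSW23,CLZ26,Lae26}. Each vertex of the intended clique is a function of the solution, and each constraint is checked on an edge whose two ends decode its input. We now bound what such an encoding can do, whether or not it is linear.

\begin{definition}[Two-site code]
Let $\Sigma$ be a nontrivial finite abelian group, and let $k\ge2$ and $c\ge1$ be integers. A \emph{$(k,c,K)$-code} is a list of functions $Z_1,\dots,Z_K$ on $\Sigma^k$, each taking at most $|\Sigma|^c$ values. It \emph{$r$-decodes} a function $\psi$ on $\Sigma^k$ if every set of $r$ sites contains distinct $a,b$ such that $(Z_a,Z_b)$ determines $\psi$.
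\end{definition}

A reduction based on such a code has about $N=n^c$ vertices, so it turns a lower bound $n^{\Omega(k)}$ into $N^{\Omega(k/c)}$. Part (a) below is the sampling argument of Katz and Trevisan~\cite{KT00}.

\begin{theorem}\label{thm:limits}
Consider a $(k,c,K)$-code with $K\ge2r$.
\begin{enumerate}
\item[(a)] If it $r$-decodes every $x_i$, then $k/c\le6\sqrt r$.
\item[(b)] If it $r$-decodes $x_i+x_j$ for all $i\ne j$, then $k/c\le68\,r^{1/3}$.
\item[(c)] If it $r$-decodes every $x_i$ and $k\ge20c^2$, then $K<(4r)^{2c+1}\le(4r)^{\sqrt r}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X=(X_1,\dots,X_k)$ be uniform in $\Sigma^k$, and write $Z_a$ for $Z_a(X)$. We measure entropy in units of $\log|\Sigma|$, so $H(X_i)=1$ and $H(Z_a)\le c$.

For (a) and (b), keep only $2r$ sites. If $\psi$ is $r$-decoded, then a maximal matching of pairs that determine $\psi$ leaves fewer than $r$ sites unmatched. So there is such a matching with exactly $m=\lceil r/2\rceil$ pairs. Let $R$ contain each site independently with probability $p$. The entropy of $(Z_a)_{a\in R}$, averaged over $R$, is at most $2rpc$.

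\medskip\noindent\emph{Proof of (a).}
Take $p=r^{-1/2}$. The sites of $R$ determine a given $X_i$ with probability at least $1-(1-1/r)^{r/2}>1/3$. Hence $k/3\le2c\sqrt r$.

\medskip\noindent\emph{Proof of (b).}
We may assume $c\le kr^{-1/3}$, as otherwise we are done. Take $p=r^{-2/3}$. Fix $i$, and for each $j\ne i$ fix a matching of $m$ pairs that determine $X_i+X_j$. Let $Y$ count the pairs of these matchings that lie inside $R$, with multiplicity. Its mean is $\mu=(k-1)mp^2\ge kr^{-1/3}/4$.

The sums $X_i+X_j$ for $j\ne i$ are independent and uniform, so a pair of sites belongs to at most $2c$ of the matchings. It also shares exactly one site with at most $2k$ of their pairs. Therefore
\[
\mathbb E[Y^2]\le\mu(2c+2kp+\mu)\le17\mu^2,
\]
and $\Pr[Y>0]\ge\mu^2/\mathbb E[Y^2]\ge1/17$.

Form the graph on $[k]$ whose edges are the sums determined by $R$. On average it has at least $k/17$ non-isolated vertices, so on average a spanning forest has at least $k/34$ edges. The sums along a forest are independent and uniform. Hence $k/34\le2cr^{1/3}$.

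\medskip\noindent\emph{Proof of (c).}
Suppose $K\ge(4r)^{2c+1}$. For $\ell=0,\dots,2c+1$ we construct a set $S_\ell$ of sites and a random variable $W_\ell$ such that
\[
|S_\ell|\ge K/(4r)^\ell,\qquad H(W_\ell)\le\ell(c+1),\qquad H(Z_a\mid W_\ell)\le c-\ell/2\quad\text{for all }a\in S_\ell.
\]
For $\ell=2c+1$ this gives a site with negative conditional entropy, which is a contradiction. We start with $S_0=[K]$ and a constant $W_0$.

Let $\ell\le2c$, and put $\Delta=|S_\ell|/(4r)\ge1$. Let $G_i$ be the graph on $S_\ell$ whose edges are the pairs that determine $X_i$. It has no independent set of size $r$. By the greedy algorithm, fewer than $r(\Delta+1)\le|S_\ell|/2$ of its vertices have degree below $\Delta$.

On the other hand, the $X_i$ are independent, so every site $b$ satisfies
\[
\sum_iI(X_i;W_\ell,Z_b)\le H(W_\ell,Z_b)\le2c(c+1)+c\le5c^2.
\]
Thus at most $10c^2\le k/2$ indices $i$ have $H(X_i\mid W_\ell,Z_b)<1/2$.

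By these two counts, there are $b\in S_\ell$ and $i\in[k]$ such that $b$ has degree at least $\Delta$ in $G_i$ and $H(X_i\mid W_\ell,Z_b)\ge1/2$. Let $S_{\ell+1}$ be the neighborhood of $b$ in $G_i$, and let $W_{\ell+1}=(W_\ell,Z_b,X_i)$. For $a\in S_{\ell+1}$ the pair $(Z_a,Z_b)$ determines $X_i$, so
\[
H(Z_a\mid W_{\ell+1})=H(Z_a\mid W_\ell,Z_b)-H(X_i\mid W_\ell,Z_b)\le c-(\ell+1)/2.
\]
This completes the construction, so $K<(4r)^{2c+1}$. Finally, (a) gives $\sqrt r\ge k/(6c)\ge3c\ge2c+1$.
\end{proof}

An FPT reduction of this kind has $c=O(1)$, and then part (c) forces $r\ge K^{\Omega(1)}$. So the ratio $k^{1-\varepsilon}$ of~\cite{CLZ26} is the limit of such reductions under $\mathsf{FPT}\ne\mathsf{W[1]}$.

\begin{thebibliography}{GLRSW25}

\bibitem[ALW14]{ALW14}
A.~Abboud, K.~Lewi, and R.~Williams.
Losing weight by gaining edges.
In \emph{ESA}, 2014.

\bibitem[AV26]{AV26}
J.~Alman and V.~Vassilevska Williams.
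Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem[BKM25]{BKM25}
M.~Bafna, Karthik C.~S., and D.~Minzer.
Near optimal constant inapproximability under ETH for fundamental problems in parameterized complexity.
In \emph{STOC}, 2025.

\bibitem[CCK+17]{CCK17}
P.~Chalermsook, M.~Cygan, G.~Kortsarz, B.~Laekhanukit, P.~Manurangsi, D.~Nanongkai, and L.~Trevisan.
From Gap-ETH to FPT-inapproximability: Clique, dominating set, and more.
In \emph{FOCS}, 2017.

\bibitem[CFLL25]{CFLL25}
Y.~Chen, Y.~Feng, B.~Laekhanukit, and Y.~Liu.
Simple combinatorial construction of the $k^{o(1)}$-lower bound for approximating the parameterized $k$-Clique.
In \emph{SOSA}, 2025.

\bibitem[Cla26]{Cla26}
Claude (Anthropic).
A $2^{o(n)}$ time algorithm for 3-SAT.
Preprint, hexagon:2610.00577v1, 2026.

\bibitem[CLZ26]{CLZ26}
Y.~Chen, B.~Laekhanukit, and Y.~Zheng.
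Subspace recovery and polynomial inapproximability of parameterized $k$-Clique.
arXiv:2612.22155, 2026.

\bibitem[FGL+96]{FGLSS96}
U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy.
Interactive proofs and the hardness of approximating cliques.
\emph{J. ACM}, 43(2):268--292, 1996.

\bibitem[GLRSW25]{GLRSW25}
V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu.
Almost optimal time lower bound for approximating parameterized Clique, CSP, and more, under ETH.
In \emph{STOC}, 2025. arXiv:2404.08870.

\bibitem[KK22]{KK22}
Karthik C.~S. and S.~Khot.
Almost polynomial factor inapproximability for parameterized $k$-Clique.
In \emph{CCC}, 2022.

\bibitem[KT00]{KT00}
J.~Katz and L.~Trevisan.
On the efficiency of local decoding procedures for error-correcting codes.
In \emph{STOC}, 2000.

\bibitem[Lae26]{Lae26}
B.~Laekhanukit (editor).
A note on total FPT-inapproximability of $k$-Clique from the $k$-Clique Hypothesis.
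arXiv:2612.26260, 2026.

\bibitem[Lin21]{Lin21}
B.~Lin.
Constant approximating $k$-Clique is W[1]-hard.
In \emph{STOC}, 2021.

\bibitem[LRSW23]{LRSW23}
B.~Lin, X.~Ren, Y.~Sun, and X.~Wang.
Improved hardness of approximating $k$-Clique under ETH.
In \emph{FOCS}, 2023. arXiv:2304.02943.

\bibitem[MN14]{MN14}
M.~A. Maddah-Ali and U.~Niesen.
Fundamental limits of caching.
\emph{IEEE Trans. Inform. Theory}, 60(5):2856--2867, 2014.

\bibitem[Ope26]{Ope26}
OpenAI.
The Exponential Time Hypothesis is false.
Preprint, github.com/openai/math, October 2026.

\bibitem[PW10]{PW10}
M.~P\u{a}tra\c{s}cu and R.~Williams.
On the possibility of faster SAT algorithms.
In \emph{SODA}, 2010.

\end{thebibliography}

\end{document}
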